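# Long-Delay Statistics of Pulsed Transmission in Random Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate all cumulants of the time-resolved transmission of a pulse through a diffusive medium with static disorder, to leading order in the inverse conductance. At long delay their generating function is an integral of the Lambert function over the pulse spectrum. Its first correction in inverse delay is also found in closed form. The resulting distribution is not the steady-state distribution with a rescaled conductance, and it is not determined by the degree of correlation $\kappa_\sigma(t)$. The third cumulant tends to at least $3\kappa_\sigma^2$ for every smooth pulse, and to $2\sqrt3\,\kappa_\sigma^2$ for a Gaussian pulse, compared with $\frac{12}{5}\kappa_\sigma^2$ in steady state. We also obtain the joint statistics at any number of delays and the eigenvalue density of the time-gated transmission matrix.

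---

Gating a transmitted pulse at a delay $t$ selects the partial waves that have spent about that time inside a disordered sample. Crossings of their trajectories correlate distant speckle spots and broaden the intensity distribution. Chabanov, Hu and Genack [1] measured these effects with microwaves. For a pulse of bandwidth $\sigma$, they found the intensity correlation function $C=F+\kappa_\sigma(t)(1+F)$, where $F$ is the squared modulus of the steady-state field correlation function. They fitted the intensity distribution with the steady-state law, replacing the dimensionless conductance $g$ by $2/(3\kappa_\sigma)$, and concluded that $\kappa_\sigma(t)$ alone governs the dynamic statistics.

In steady state, the normalized total transmission $s_a$ from input channel $a$ obeys $\langle e^{-zs_a}\rangle=e^{-\Phi(z)}$, with [2,3]

$$\Phi(z)=g\,\mathrm{arsinh}^2\sqrt{z/g}.\tag{1}$$

Its variance is $\kappa=2/(3g)$, and its next cumulants are $\kappa_3=\frac{12}{5}\kappa^2$ and $\kappa_4=\frac{324}{35}\kappa^3$. For pulses, Skipetrov [4] showed that the variance grows linearly with delay, finding the slope analytically and the intercept numerically. He also suggested that the full distribution follows from Eq. (1) with a time-dependent $g$. Cherroret *et al.* [5] calculated the variance of the dynamic conductance. Eigenvalues of broadband and time-resolved transmission matrices have been modeled with an effective number of channels [6,7]. A microscopic theory of transmission eigenvalues exists for monochromatic waves [8,9], and its extension to pulses is listed as future work in Ref. [9]. To our knowledge, no cumulant of pulsed diffusive transmission beyond the second has been calculated.

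In this Letter, we calculate all of them at long delay. We find that Eq. (1) is replaced by

$$\Phi(z)=\frac1\beta\int d\omega\left(W+\tfrac12W^2\right),\qquad W=W\big(\beta z\,w(\omega)\big),\qquad \beta(t)=\frac{2t}{\pi g\,t_D^2}.\tag{2}$$

Here $W(\xi)e^{W(\xi)}=\xi$ defines the Lambert function, $t_D$ is the diffusion time, and $w$ is a normalized pulse spectrum defined below. The correlation function of Ref. [1] is confirmed, but the one-parameter distribution fails at long delay for every pulse considered. We derive Eq. (2), its extension to several delays, and its first correction. The derivation starts from the standard diffusive $\sigma$ model and keeps the leading order in $1/g$ before the delay is taken large.

We consider a quasi-1D sample with $N$ channels, diffusion time $t_D=L^2/\pi^2D$ and absorption time $\tau_a$, in the limit $N\to\infty$ at fixed $g$. The pulse envelope is $f(t)$, with transform $f(\omega)=\int dt\,f(t)e^{i\omega t}$, and $\omega$ is measured from the carrier. The transmission matrix $\mathsf t(\omega)$ defines the time-gated matrix

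$$\mathsf M(t)=\int\frac{d\omega}{2\pi}\,\mathsf t(\omega)f(\omega)e^{-i\omega t},$$

and $s_a(t)$ is $\sum_b|\mathsf M_{ba}(t)|^2$ divided by its average. The pulse will enter through

$$\tilde f(t)=f(t)e^{\gamma t/2},\qquad w(\omega)=\frac{|\tilde f(\omega)|^2}{\int|\tilde f(\omega')|^2d\omega'},\qquad t_g(\omega)=\frac{d\arg\tilde f(\omega)}{d\omega},$$

where $\gamma=1/t_D+1/\tau_a$. We assume that $\tilde f$ is smooth and decays, with all its derivatives, faster than any power. The Gaussian pulses of Ref. [1] are $f=e^{-t^2/2\tau^2}$ with $\tau=1/(2\pi\sigma)$. For these, $w=(\tau/\sqrt\pi)e^{-\tau^2\omega^2}$ and $t_g=\gamma\tau^2/2$.

The form of the correlation function follows from channel isotropy, as in steady state [3]. The ensemble is invariant under $\mathsf t(\omega)\to\mathsf U\mathsf t(\omega)\mathsf V$ for fixed unitary $\mathsf U$ and $\mathsf V$. At given $s_a(t)$, the output field is therefore Gaussian, with the steady-state correlation function and a variance proportional to $s_a(t)$. The normalized intensity $s_{ab}$ then satisfies

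$$C=F+\kappa_\sigma(t)(1+F),\qquad P(s_{ab})=\int_0^\infty\frac{ds_a}{s_a}P(s_a)e^{-s_{ab}/s_a},\tag{3}$$

with $\kappa_\sigma(t)=\mathrm{var}\,s_a(t)$. Likewise, one input channel is equivalent to a Gaussian random wavefront. Averaging over that wavefront turns $\exp[-\sum_iz_is_a(t_i)]$ into an inverse determinant. Fluctuations of the logarithm of this determinant are of higher order in $1/g$, so the joint generating function is

$$\Phi=\Big\langle\ln\det\Big[1+\sum_iv_i\,\mathsf M^\dagger(t_i)\mathsf M(t_i)\Big]\Big\rangle,\qquad v_i=\frac{z_i}{\langle\mathrm{Tr}\,\mathsf M^\dagger(t_i)\mathsf M(t_i)\rangle}.\tag{4}$$

We evaluate Eq. (4) with the following established result [8–10]. Let $\rho_0$ and $p_1$ be operators in time that act as the identity on channels. To leading order in $1/g$, $\langle\ln\det(1+\mathsf t^\dagger p_1\mathsf t\rho_0)\rangle$ is the stationary value of

$$S=-\frac g8\int_0^1dx\,\mathrm{Tr}\Big[(\partial_xQ)^2+4i\pi^2t_D\Big(\hat\omega+\frac{i\Lambda}{2\tau_a}\Big)Q\Big],\qquad Q^2=1,\tag{5}$$

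$$Q(0)=\begin{pmatrix}1&2\rho_0\\0&-1\end{pmatrix},\qquad Q(1)=\begin{pmatrix}1&0\\2p_1&-1\end{pmatrix}.$$

Here $x$ is depth in units of $L$, $\Lambda=\mathrm{diag}(1,-1)$ distinguishes retarded and advanced fields, and $S$ is measured from its value at $Q=\Lambda$. The determinant is that of full counting statistics, with occupation $\rho_0$ at the input and counting operator $1+p_1$ at the output. These sources need not commute with the frequency $\hat\omega$, since static disorder acts as the identity on time indices [10].

Equation (4) corresponds to $\rho_0=|f\rangle\langle f|$ and $p_1=\sum_iv_i|t_i\rangle\langle t_i|$. As a check, take scalar sources with $\rho_0p_1=v$ and no absorption. Then $Q$ rotates uniformly through an angle $\theta$ with $\cos\theta=1+2v$. The action is $-g\theta^2/4=g\,\mathrm{arsinh}^2\sqrt v$, which gives Eq. (1).

We use the Dyson–Maleev parametrization [11],

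$$Q=2\begin{pmatrix}1\\p\end{pmatrix}\begin{pmatrix}1-\rho p&\ \rho\end{pmatrix}-1,$$

in which $\mathrm{Tr}(Q')^2=8\,\mathrm{Tr}[p'\rho'+(p'\rho)^2]$ and $\mathrm{Tr}\,\hat\omega Q=-2\,\mathrm{Tr}\,p[\hat\omega,\rho]$. Primes on fields denote $\partial_x$. We also rescale the kernels $\rho(t,t')$ and $p(t,t')$ by $e^{-\gamma(t+t')/2}$ and $e^{\gamma(t+t')/2}$, respectively, which leaves traces of alternating products unchanged. In units with $t_D=1$,

$$S=-g\int_0^1dx\,\mathrm{Tr}\big[\pi^2p(\dot\rho-\rho)+p'\rho'+(p'\rho)^2\big],\qquad\dot\rho=(\partial_t+\partial_{t'})\rho.\tag{6}$$

At $x=0$, $\rho=|\tilde f\rangle\langle\tilde f|$ and $p=0$. At $x=1$, $\rho=0$ and $p=\sum_iv_ie^{-\gamma t_i}|t_i\rangle\langle t_i|$. Absorption now appears only in the sources. For commuting fields, Eq. (6) would be of the form known from the macroscopic fluctuation theory of heat conduction [12].

At any delay, the term of order $n$ in $\Phi$ is a finite sum of tree diagrams. Each has $n$ input legs, $n$ output legs and $n-1$ quartic vertices. With $\phi_m=\sqrt2\sin m\pi x$, an internal line and an input leg of duration $d$ carry the kernels

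$$G=\Theta(d)\sum_m\phi_m(x)\phi_m(x')e^{-(m^2-1)d},\qquad h=\Theta(d)\,\frac2\pi\sum_m m\sin(m\pi x)\,e^{-(m^2-1)d}.\tag{7}$$

An output leg carries $h$ with $x\to1-x$. The Fourier transform of $h$ is $\hat h=\sin k(1-x)/\sin k$, where $k^2=\pi^2(1+i\Omega)$.

Every line conserves the time shift $\eta=t-t'$, and at each vertex the sum of incoming shifts equals the sum of outgoing shifts. The shifts vanish on output legs. In a tree, the input shifts $\eta_i$ therefore fix all the others, subject to the single constraint $\sum_i\eta_i=0$. Input leg $i$ starts at a mean time $U_i$, with weight $\tilde f(U_i+\eta_i/2)\tilde f^*(U_i-\eta_i/2)$.

The remaining variables are the $n-1$ vertex times $T$, each defined as the mean of the four times at that vertex. This change of variables has unit Jacobian. Place the inputs at time zero and the outputs at the times $t_i$. The duration of each line is then the difference of the times at its ends, plus an offset linear in the $U_i$ and $\eta_i$. The pulse keeps these offsets of order unity.

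Now let all the $t_i$ grow in proportion to $t$. Split each kernel in Eq. (7) into its $m=1$ term, which is a step function, and a remainder that decays as $e^{-3d}$. The remainders are singular at $d=0$, but their Fourier transforms are smooth and polynomially bounded. Combined with the $2n$ pulse spectra, they therefore give rapidly decreasing functions of time.

If only steps are kept and offsets are dropped, the vertex times fill a polytope in which every line runs forward in time. A tree has no cycles, so this polytope has full dimension $n-1$ and a volume proportional to $t^{n-1}$. An offset changes the integrand only near the boundary of the polytope, and a remainder confines the integral to the neighborhood of a face. Both contribute $O(t^{n-2})$. In the leading term, the pulse variables integrate to

$$\int\prod_idU_i\,d\eta_i\,\tilde f(U_i+\tfrac{\eta_i}2)\tilde f^*(U_i-\tfrac{\eta_i}2)\;\delta\Big(\sum_i\eta_i\Big)=\int\frac{d\omega}{2\pi}|\tilde f(\omega)|^{2n}.$$

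The leading term of every tree is thus that of a problem with commuting fields $\rho=\phi_1r(T)$ and $p=\phi_1q(T)$, one pair for each frequency. Since $\int\phi_1^2\phi_1'^2dx=\pi^2/2$, its action is

$$S=\frac{\pi g}{2}\int d\omega\Big\{\sum_ib_i\,r(t_i)-\int_0^\infty dT\big[q\dot r+\tfrac12(qr)^2\big]\Big\},\tag{8}$$

with $r(0)=(\sqrt2/\pi)|\tilde f(\omega)|^2$ and $b_i=(\sqrt2/\pi)v_ie^{-\gamma t_i}$. The term linear in $v_i$ gives the mean transmission, so the normalization in Eq. (4) becomes $(\pi g/2)b_ir(0)=z_iw(\omega)$.

We set $r=r(0)e^y$ and $J=qr$. Stationarity in $J$ gives $J=-\dot y$, and

$$\Phi=\int d\omega\,\min_{y(0)=0}\Big\{\frac{\pi g}{4}\int_0^\infty\dot y^2dT+w(\omega)\sum_iz_ie^{y(t_i)}\Big\}.\tag{9}$$

For $z_i\ge0$ the functional is convex. Its minimizer satisfies

$$y(t_i)=-w\sum_l\beta\big(\min(t_i,t_l)\big)\,z_l\,e^{y(t_l)}.\tag{10}$$

Iterating Eq. (10) in $\partial\Phi/\partial z_i=\int d\omega\,we^{y(t_i)}$ generates each labeled tree once. The joint cumulants are therefore

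$$\langle\!\langle s_a(t_1)\cdots s_a(t_n)\rangle\!\rangle=\int w^nd\omega\sum_{\text{trees}}\ \prod_{(il)}\beta\big(\min(t_i,t_l)\big)\,\big[1+O(t_D/t)\big],\tag{11}$$

where the sum runs over trees on the vertices $1,\dots,n$ and the product over their edges.

For a single delay, Eq. (10) gives $y=-W(\beta zw)$, and substitution in Eq. (9) yields Eq. (2). There are $n^{n-2}$ labeled trees, so the cumulants are

$$\kappa_n=n^{n-2}\beta^{n-1}\int w^nd\omega.\tag{12}$$

Equation (9) is the weak-noise action of a Brownian motion. Each spectral component thus acquires an independent log-normal factor, whose logarithm has a variance growing linearly with delay. A single log-normal factor describes steady-state transmission through a long absorbing waveguide [13], and the Lambert function is known from the Laplace transform of that law [14]. Cumulants involving powers of the pulse spectrum have also been found for reflection from a chaotic cavity [15].

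Equation (12) rules out a one-parameter description. Since $\int w\,d\omega=1$, the Cauchy–Schwarz inequality gives

$$\lim_{t\to\infty}\frac{\kappa_3}{\kappa_\sigma^2}=\frac{3\int w^3d\omega}{\left(\int w^2d\omega\right)^2}\ \ge\ 3>\frac{12}{5}.\tag{13}$$

No choice of $g$ in Eq. (1) reproduces this ratio. The ratio also depends on the pulse shape, so two pulses with equal $\kappa_\sigma$ generally have different distributions. For Gaussian pulses,

$$\kappa_\sigma=\frac{t}{\pi^2\sqrt{2\pi}\,g\,\sigma t_D^2},\qquad\kappa_n=2^{(n-1)/2}\,n^{n-5/2}\,\kappa_\sigma^{\,n-1}.\tag{14}$$

The variance agrees with Eq. (13) of Ref. [4]. The next cumulants are $2\sqrt3\,\kappa_\sigma^2$ and $16\sqrt2\,\kappa_\sigma^3$, which exceed the steady-state forms by factors of 1.44 and 2.44.

The difference is hard to see in the intensity itself, because Eq. (3) gives $\langle s_{ab}^3\rangle=6(1+3\kappa_\sigma+\kappa_3)$. At $\kappa_\sigma=0.3$ the two forms of $\kappa_3$ change this moment by less than 5%. This may account for the good fits in Ref. [1]. The third cumulant of total transmission is a much more sensitive test.

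The argument leading to Eq. (11) used only the isolation of the lowest diffusion mode. It therefore also applies to a bounded sample of another shape, with separate input and output openings and random incident wavefronts. Let $\mathcal N$ be the density of modes per unit volume and angular frequency. Let $\phi$ be the lowest diffusion mode, with $\int\phi^2d\mathbf r=1$ and leakage rate $1/t_D$. Equation (8) then has prefactor $\mathcal N$ and quartic coefficient $D\int\phi^2|\nabla\phi|^2d\mathbf r=\int\phi^4d\mathbf r/(3t_D)$. Equations (2) and (11)–(13) hold with $\beta=2t\int\phi^4d\mathbf r/(3\mathcal Nt_D)$.

We now return to the quasi-1D sample and calculate the first correction at a single delay. It comes from the faces of the polytope of codimension one, which are of three kinds:

1. An internal line is short.
2. A vertex with two input legs is near $T=0$.
3. A vertex with two output legs is near $T=t$.

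Making any other external leg short pins at least two vertex times and contributes $O(t^{n-3})$. Summed over trees, each kind of face adds a term to the action, evaluated on the solution of Eq. (8). On that solution $J=W/t$ is constant in time. We write $j(\omega)=W/\beta=\pi gJ/2$.

On a face of the first kind, the offset is linear in the $\eta_i$. It averages to zero, because these variables have a symmetric weight and zero sum. The remainder of $G$ may be replaced by its time integral, $\sum_{m\ge2}\phi_m\phi_m/(m^2-1)$. The derivatives of the quartic term $\pi^{-2}\int\rho^2p'^2dx$ with respect to $p$ and $\rho$ are $qr^2(\phi_1-3\phi_3)$ and $q^2r(\phi_1+\phi_3)$. Eliminating the third mode therefore adds $\frac38(qr)^3$ to $\frac12(qr)^2$ in Eq. (8).

On a face of the second kind, the outgoing lines are long, so $p=\phi_1q(\hat\omega)$ with $q$ taken at $T=0$. The two input legs must be kept in full. Write $h=h_1\Theta+R$, with $h_1=(2/\pi)\sin\pi x$. The integral over the vertex time, up to a large value $T_1$, involves $\int^{T_1}dT\,h(T+\frac s2)h(T-\frac s2)$. Its Fourier transform in $s$ is

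$$2\pi\delta(\Omega)\big[h_1^2T_1+h_1\hat R(0)\big]+\mathrm{Pf}\,|\hat h(\Omega)|^2.\tag{15}$$

Here $\Omega=\omega-\omega'$ is the frequency difference of the two factors $q$. The symbol Pf denotes the Hadamard finite part, $\mathrm{Pf}\,\Omega^{-2}$ being the transform of $-|s|/2$.

The term in $T_1$ is already contained in Eq. (8), except that averaging over the start times replaces $T_1$ by $T_1-t_g(\omega)$. When weighted with $\phi_1'^2$, only the third mode survives in $\hat R(0)$, and it lengthens the time interval by $3/8$. Since $q|\tilde f|^2=\pi J/\sqrt2$, the last term of Eq. (15) adds to the action

$$-\frac1g\,\mathrm{Pf}\!\iint d\omega\,d\omega'\,j(\omega)j(\omega')\int_0^1dx\,\cos^2(\pi x)\,|\hat h|^2.$$

A face of the third kind is treated in the same way, with $r$ in place of $q$ and the gate in place of the pulse. The spatial weight is now $\phi_1^2|\hat h'|^2$. Two integrations by parts, using $\mathrm{Re}\,k^2=\pi^2$, give $\int\phi_1^2|\hat h'|^2dx=\int\phi_1'^2|\hat h|^2dx$. The nonlocal term is therefore doubled. The overlap with the third mode is $-3$ times its previous value, so the time interval changes by $-9/8$.

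Collecting these terms and restoring $t_D$, we find the correction to Eq. (2),

$$\delta\Phi=\frac{\beta}{2t}\int\Big(t_g+\frac{3t_D}{4}\Big)j^2d\omega-\frac{3t_D\beta^2}{8t}\int j^3d\omega-\frac12\,\mathrm{Pf}\!\iint K(\omega-\omega')\,j(\omega)j(\omega')\,d\omega\,d\omega'.\tag{16}$$

With $k_1+ik_2=\pi\sqrt{1+i\Omega t_D}$, the kernel is

$$K(\Omega)=\frac4g\int_0^1\cos^2(\pi x)|\hat h|^2dx=\frac1g\Big(\frac1{k_1^2}+\frac1{k_2^2}\Big)\frac{k_2\sinh2k_2-k_1\sin2k_1}{\cosh2k_2-\cos2k_1}.\tag{17}$$

For a fixed pulse, Eqs. (2) and (16) give each cumulant with relative error $O(t_D^2/t^2)$. In particular,

$$\kappa_\sigma=\beta\int w^2\Big[1-\frac{t_g+3t_D/4}{t}\Big]d\omega+\mathrm{Pf}\!\iint K\,w(\omega)w(\omega')\,d\omega\,d\omega',\tag{18}$$

$$\kappa_3=3\beta^2\int w^3\Big[1-\frac{2t_g+9t_D/4}{t}\Big]d\omega+6\beta\,\mathrm{Pf}\!\iint K\,w(\omega)w^2(\omega')\,d\omega\,d\omega'.\tag{19}$$

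The intercept computed numerically in Ref. [4] provides an independent check. Consider a long rectangular pulse switched off at $t=0$, without absorption. This pulse is not smooth, but the integrals in Eq. (18) converge. With $t_D=1$, $w$ is a Lorentzian of half-width $1/2$, $\int w^2d\omega=1/\pi$, and the average of $t_g$ with weight $w^2$ is $-3/2$.

We expand $|\hat h|^2$ in the modes of Eq. (7). In units of $2/(\pi^2g)$, the pairs $(1,1)$ and $(1,3)$ contribute $-1$ and $\frac1{12}$ to the last term of Eq. (18). The pairs $(m,m)$ and $(m,m+2)$ with $m\ge2$ contribute $\frac32$ and $\frac{25}6-\frac{\pi^2}3$. Hence

$$\kappa=\frac{2}{3g}\Big[\frac{3t}{\pi^2t_D}+\frac{33}{2\pi^2}-1\Big].$$

The constant in brackets is $0.672$, and Table I of Ref. [4] gives $0.67$.

The same solution determines the density $\nu(\lambda)$ of the eigenvalues of $\mathsf M^\dagger\mathsf M/\langle\mathrm{Tr}\,\mathsf M^\dagger\mathsf M\rangle$. Equations (2) and (4) give

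$$\int d\lambda\,\nu(\lambda)\frac{z\lambda}{1+z\lambda}=z\,\frac{d\Phi}{dz}=\frac1\beta\int d\omega\,W(\beta zw).$$

On the branch cut of the Lambert function, $W=-\vartheta\cot\vartheta+i\vartheta$. Taking the imaginary part at $z=-1/\lambda+i0$ yields

$$\nu(\lambda)=\frac1{\pi\beta\lambda}\int d\omega\,\vartheta,\qquad\frac{\sin\vartheta}{\vartheta}\,e^{\vartheta\cot\vartheta}=\frac{\lambda}{\beta w(\omega)},\tag{20}$$

where $0<\vartheta<\pi$, and $\vartheta=0$ if $\lambda\ge e\beta w(\omega)$. The same parametric curve occurs in free probability [16].

As a function of $\lambda/\beta$, the limiting probability measure $\lambda\nu(\lambda)d\lambda$ has bounded support. Convergence of its moments, Eq. (12), therefore implies convergence of the measure. Since $\ln(1+z\lambda)/\lambda$ is bounded and continuous, Eq. (2) holds for every fixed $\beta z\ge0$, including values beyond the radius of convergence of the cumulant series.

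The upper edge of the density in Eq. (20) is $\lambda_+=e\beta\max w$, which equals $\sqrt2\,e\,\kappa_\sigma\approx3.84\,\kappa_\sigma$ for a Gaussian pulse. Equation (1) would put the edge at $1.5\,\kappa_\sigma$, and a Marchenko–Pastur law with $1/\kappa_\sigma$ effective channels would put it at $\kappa_\sigma$. An eigenchannel at the edge delivers $N\lambda_+$ times the power of a random wavefront at the chosen delay.

The range of these results at finite $g$ can be estimated by counting durations. A connected diagram with $V$ vertices has $2V+n$ lines, whose durations obey $2n-1$ constraints. It therefore scales as $g^{-V}t^{2V-n+1}$, and each vertex beyond the tree level costs a factor $t^2/(gt_D^2)$. The time-reversed paths of a reciprocal medium enter only through such loops. The window is thus $t_D\ll t\ll\sqrt g\,t_D$, whose upper limit is the time scale found in Ref. [5]. The delay must also be long enough for Eq. (16) to be small, and $N\kappa_\sigma$ must be large. We make no claim about the regime $\kappa_\sigma\gtrsim1$ reached in Ref. [1], or about the extreme upper tail of $P(s_a)$, to which rare long-lived modes contribute.

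In conclusion, the degree of correlation fixes the dynamic correlation function but not the dynamic intensity distribution. At long delay, diffusive transmission obeys a different universal law, in which the sample enters through the single quantity $\beta(t)$ and the pulse through its whole spectrum $w(\omega)$. The law can be tested by measuring the third cumulant of total transmission, or the largest eigenvalues of the time-gated matrix, for pulses of different shapes.

---

[1] A. A. Chabanov, B. Hu, and A. Z. Genack, Phys. Rev. Lett. **93**, 123901 (2004); arXiv:cond-mat/0402525.

[2] Th. M. Nieuwenhuizen and M. C. W. van Rossum, Phys. Rev. Lett. **74**, 2674 (1995).

[3] E. Kogan and M. Kaveh, Phys. Rev. B **52**, R3813 (1995).

[4] S. E. Skipetrov, Phys. Rev. Lett. **93**, 233901 (2004); arXiv:cond-mat/0406245.

[5] N. Cherroret, A. Peña, A. A. Chabanov, and S. E. Skipetrov, Phys. Rev. B **80**, 045118 (2009).

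[6] C. W. Hsu, A. Goetschy, Y. Bromberg, A. D. Stone, and H. Cao, Phys. Rev. Lett. **115**, 223901 (2015).

[7] R. E. McIntosh, A. Goetschy, A. Yamilov, N. Bender, H. Yılmaz, and H. Cao, arXiv:2509.10646.

[8] Yu. V. Nazarov, Phys. Rev. Lett. **73**, 134 (1994).

[9] D. Gaspard and A. Goetschy, arXiv:2411.10355; arXiv:2609.39586.

[10] A. Kamenev and A. Levchenko, Adv. Phys. **58**, 197 (2009).

[11] D. A. Ivanov and M. A. Skvortsov, J. Phys. A **41**, 215003 (2008).

[12] L. Bertini, D. Gabrielli, and J. L. Lebowitz, J. Stat. Phys. **121**, 843 (2005).

[13] P. W. Brouwer, Phys. Rev. B **57**, 10526 (1998).

[14] S. Asmussen, J. L. Jensen, and L. Rojas-Nandayapa, Methodol. Comput. Appl. Probab. **18**, 441 (2016).

[15] J. A. Hart, T. M. Antonsen, and E. Ott, Phys. Rev. E **79**, 016208 (2009).

[16] K. Dykema and U. Haagerup, Amer. J. Math. **126**, 121 (2004).
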